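\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[hidelinks]{hyperref}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bK}{{\boldsymbol K}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bN}{{\boldsymbol N}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sect}[1]{\bigskip\begin{center}\large\textbf{#1}\end{center}\medskip}
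\newcommand{\subsect}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Invariant cones and indices of Perron semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semigroup of real $d\times d$ matrices is Perron if the spectral radius of each of its elements is an eigenvalue. Protasov proved that an irreducible Perron semigroup has an invariant cone if one of its matrices has at most two leading Jordan blocks. We find the sharp form of this theorem. Only the leading blocks of the largest size need to be counted, and a cone exists whenever their number is $1$, $2$, $4$ or $d-1$ for one nonzero matrix. In no dimension can another number be added to this list. We also find all dimensions $d$ and indices $r$ of irreducible Perron semigroups without an invariant cone: they are the pairs with $3\le r\le d$, $r\ne4$, $r\ne d-1$ and $(d,r)\ne(2^n+2,2^n)$. All of them are realized by finite semigroups of integer matrices. The main tool is a theorem on orthogonal groups that contain a rotation of a plane. As an application, we obtain a converse to the Krein--Rutman theorem for semigroups of compact operators.
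\end{abstract}

\sect{1. Introduction}

A matrix that preserves a convex cone inherits much of the spectral theory of nonnegative matrices. We study the opposite direction: when can a common invariant cone of a matrix semigroup be detected from the spectra of its elements?

Let $\cS\ne\{0\}$ be a multiplicative semigroup of real $d\times d$ matrices. It is {\em irreducible} if $\{0\}$ and $\re^d$ are its only invariant subspaces. An {\em invariant cone} of $\cS$ is a closed convex cone $\bK\subset\re^d$ with nonempty interior such that $\bK\cap(-\bK)=\{0\}$ and $A\bK\subset\bK$ for all $A\in\cS$. The eigenvalues of $A$ whose modulus equals the spectral radius $\rho(A)$ are called {\em leading}, and so are their Jordan blocks (over $\co$). The following terminology comes from~\cite{Pr}.

\begin{defi}
A semigroup $\cS$ is {\em Perron} if $\rho(A)$ is an eigenvalue of $A$ for all $A\in\cS$. The {\em index} of a matrix is the number of its leading Jordan blocks, and the {\em algebraic index} is the sum of their sizes. For a semigroup, each of the two indices is the minimum over its elements.
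\end{defi}

By the Krein--Rutman theorem~\cite{KR}, only a Perron semigroup can have an invariant cone. The main theorem of Protasov~\cite{Pr} is a partial converse.

\medskip
\noindent\textbf{Theorem A}~\cite{Pr}. {\em Every irreducible Perron semigroup of index at most two has an invariant cone.}
\medskip

The group $SO(3)$ shows that ``two'' cannot be replaced by ``three''. Nevertheless, there are larger values that do force a cone, and this leads to the following question.

\medskip
\noindent\textbf{Problem.} {\em In a given dimension, which multiplicities of the leading spectrum guarantee that an irreducible Perron semigroup has an invariant cone?}
\medskip

We answer it in every dimension, both for a single matrix of the semigroup (Theorem~\ref{t.1}) and for the index of the whole semigroup (Theorem~\ref{t.2}).

\medskip
\noindent\textbf{Related works.} A linear group is {\em unisingular} if all its elements have the eigenvalue $1$; see the survey~\cite{Z25}. Bernik and Okni\'nski~\cite{BO} studied small dimensions. In particular, they excluded irreducible unisingular groups in dimension four and gave an example in dimension eight. Zalesski~\cite{Z24} showed that over $\co$ such groups exist in all dimensions other than $2$ and $4$. Our problem requires finer information, namely, how small the rank of $U-I$ can be for an element $U\ne I$ of such a group. Finite orthogonal groups generated by elements with $\rank(U-I)\le2$ were classified by Lange and Mikhailova~\cite{LM}. Our groups may be infinite, and we do not use that classification. Instead we adapt ideas of Lov\'asz~\cite{L80,L89} on matchings in families of planes and on spaces of skew-symmetric matrices. The passage from a semigroup to a compact group through a projection of minimal rank is a standard method, see~\cite{RR,GT}.
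\medskip

Section~2 recalls what is known about the problem, and Section~3 states the results. In Section~4 we derive the existence of cones and the restrictions on the index from a theorem on orthogonal groups, which is proved in Section~5. The examples showing sharpness are constructed in Section~6. Open questions are collected in Section~7.

Bold letters stand for vectors and subspaces. We write $\hS$ for the closure of the set $\{tA:\ t\ge0,\ A\in\cS\}$ and $\rank_+\hS$ for the smallest rank of a nonzero element of $\hS$. Projections are not assumed to be orthogonal.

\sect{2. Spectral conditions for an invariant cone}

For one matrix, the existence of an invariant cone was characterized by Vandergraft~\cite{V}. Finite families are considered in~\cite{P10,RSS}. For invertible matrices there is a criterion of Benoist~\cite{B}, see also~\cite[Section~17]{FM}. Call a matrix {\em proximal} if its algebraic index is one. An irreducible semigroup of invertible matrices has an invariant cone precisely when it contains proximal matrices and all of them have positive leading eigenvalues.

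Theorem~A allows singular matrices and does not assume that a proximal element is present. In the same paper it is shown that the index of an irreducible Perron semigroup is never two, and that for $d=2$ and $d=4$ a cone always exists. Examples without a cone are given there for all $d\ge3$ other than powers of two. Their algebraic indices are $d$, or $d-2$ for odd $d$, or an odd divisor of $d$. The dimensions $d=2^n$, $n\ge3$, are left open in~\cite[Problem~1]{Pr}.

\sect{3. The main results}

\begin{defi}
The {\em reduced index} $\tau(A)$ is the number of those leading Jordan blocks of $A$ whose size is the largest among the leading blocks.
\end{defi}

Thus $\tau(A)$ does not exceed the index of $A$, and it may be much smaller. For a nonzero projection, all three indices are equal to the rank.

\begin{theorem}\label{t.1}
\textbf{a)} An irreducible semigroup of $d\times d$ matrices has an invariant cone if and only if it is Perron and contains a nonzero matrix $A$ with
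$$
\tau(A)\ \in\ \{1,\ 2,\ 4,\ d-1\}.
$$
\textbf{b)} For every $s\in\{1,\ldots,d\}$ outside this list, there is a finite irreducible Perron semigroup of integer $d\times d$ matrices that contains a projection of rank $s$ and has no invariant cone.
\end{theorem}

Theorem~A is contained in the cases $\tau(A)=1,2$. Here are some further sufficient conditions, which can be checked without the Jordan form.

\begin{cor}\label{c.1}
An irreducible Perron semigroup $\cS$ has an invariant cone in each of the following cases:

\textbf{a)} some nonzero $A\in\cS$ has exactly four leading eigenvalues, counted with multiplicities;

\textbf{b)} some $A\in\cS$ has rank $1$, $2$ or $4$;

\textbf{c)} $\rank(A-tB)=1$ for some $A\in\cS$, $B\in\cS\cup\{I\}$ and $t\ge0$.
\end{cor}

We turn to the index of the whole semigroup. The next fact is essentially known: sufficiency is a part of Theorem~A, and necessity for invertible matrices is a part of Benoist's criterion. We include a proof.

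\begin{prop}\label{p.1}
An irreducible Perron semigroup has an invariant cone if and only if its index is one.
\end{prop}

So the exceptions to the converse of the Krein--Rutman theorem are exactly the irreducible Perron semigroups of index $r\ge2$. We determine all dimensions and indices in which they occur.

\begin{theorem}\label{t.2}
Let $2\le r\le d$. An irreducible Perron semigroup of $d\times d$ matrices with index $r$ exists if and only if
\begin{equation}\label{eq.adm}
r\notin\{2,\ 4,\ d-1\}\qquad\mbox{and}\qquad (d,r)\ne(2^n+2,\ 2^n)\quad\mbox{for all } n\ge1.
\end{equation}
In this case it can be chosen finite and consisting of integer matrices.
\end{theorem}

For instance, the possible indices for $d=10$ are $1,3,5,6,7,10$, and for $d=11$ they are $1,3,5,6,7,8,9,11$. The theorem also holds for the algebraic index, since the two indices of an irreducible semigroup coincide (Proposition~\ref{p.2}). Taking $r=3$, we answer~\cite[Problem~1]{Pr} in the negative.

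\begin{cor}\label{c.2}
Irreducible Perron semigroups without an invariant cone exist in all dimensions except $1$, $2$ and $4$. In each of those dimensions there is one of index three.
\end{cor}

The mere existence of examples for $d=2^n$, $n\ge3$, can also be deduced from known unisingular groups, which give index $d$; see Section~6.2.

The values $1,2,4$ do not depend on the dimension, and they remain valid in Banach spaces. If $A$ is a compact operator with $\rho(A)>0$, then the spectral subspace of its leading eigenvalues is finite-dimensional, so $\tau(A)$ is defined. Spectra are those of the complexified operators.

\begin{theorem}\label{t.3}
Let $\cS$ be a semigroup of compact operators on a real Banach space with no nontrivial closed invariant subspace. Suppose that the spectral radius of every element belongs to its spectrum, and that $\rho(A)>0$ and $\tau(A)\in\{1,2,4\}$ for some $A\in\cS$. Then $\cS$ preserves a closed convex cone $\bK$ such that $\bK\cap(-\bK)=\{0\}$ and $\bK-\bK$ is dense.
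\end{theorem}

These results rest on the following property of orthogonal groups.

\begin{theorem}\label{t.4}
Let $G\subset O(r)$ be an irreducible unisingular group. Then

\textbf{a)} $G$ has no element $U$ with $\rank(U-I)=1$;

\textbf{b)} if $G$ has an element $U$ with $\rank(U-I)=2$, then $r$ has an odd divisor greater than one;

\textbf{c)} $r\ne2$ and $r\ne4$.
\end{theorem}

The essential part is b). Part a) is the classical argument with Coxeter elements. Part c) is known, see~\cite{BO}, and follows at once from b).

\sect{4. Proofs}

In this section we take Theorem~\ref{t.4} for granted; its proof in Section~5 is independent. The examples needed for Theorem~\ref{t.1}\,b) and Theorem~\ref{t.2} are postponed to Section~6.

\subsect{4.1. Auxiliary results}

Throughout, $\cS$ is irreducible. The set $\hS$ is a semigroup with the same invariant subspaces and cones as $\cS$. If $\cS$ is Perron, then so is $\hS$, because the function $\det(\rho(A)I-A)$ is continuous.

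\begin{lemma}\label{l.1}
For every $\bx\ne0$, the set $\cS\bx$ spans $\re^d$. Consequently, for arbitrary nonzero matrices $B,C$, there is $A\in\cS$ with $BAC\ne0$.
\end{lemma}
{\tt Proof.} The common kernel of $\cS$ is invariant and differs from $\re^d$, so it is zero. Hence the span of $\cS\bx$ is a nonzero invariant subspace. For the second claim, take a nonzero $\bx\in\im C$. \eop

\begin{lemma}\label{l.2}
For every nonzero $A\in\cS$, the semigroup $\hS$ contains a matrix of rank $\tau(A)$. If all leading blocks of $A$ have size one, this matrix can be taken to be a projection.
\end{lemma}
{\tt Proof.} Let $n$ be the largest size of a leading block. If $\rho(A)=0$, then $n\ge2$ and we take $A^{n-1}$. Otherwise we normalize $A$ so that $\rho(A)=1$. Let $\lambda$ run over the leading eigenvalues and let $\Pi_\lambda$ be their spectral projections. Then
$$
A^k\ =\ \sum_\lambda\sum_{j=0}^{n-1}\binom kj\lambda^{k-j}(A-\lambda I)^j\,\Pi_\lambda\ +\ o(1),\qquad k\to\infty.
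$$
Since $|\lambda|=1$, there is a sequence of integers $k\to\infty$ along which $\lambda^{k-n+1}\to1$ for all these $\lambda$ simultaneously. Along it, $\binom{k}{n-1}^{-1}A^k$ tends to $\sum_\lambda(A-\lambda I)^{n-1}\Pi_\lambda$. Each leading block of size $n$ contributes one to the rank of this limit, and the other blocks contribute zero. For $n=1$ the limit is a projection. \eop

For a nonzero matrix $B\in\hS$ with image $\bW$, put
$$
\cS_B\ =\ \bigl\{\,BA|_{\bW}\,:\ A\in\hS\,\bigr\}.
$$
This is a semigroup of operators on $\bW$, since $(BA)(BA')=B(ABA')$. Its closure is denoted by $\hS_B$.

\begin{lemma}\label{l.3}
The semigroup $\cS_B$ is irreducible, and $\rank_+\hS_B=\rank_+\hS$. If $\cS$ is Perron, then so is $\cS_B$.
\end{lemma}
{\tt Proof.} For a nonzero $\bx\in\bW$, the set $B\cS\bx$ spans $\bW$ by Lemma~\ref{l.1}. This gives irreducibility. The matrix $BA$ maps $\re^d$ into $\bW$, so it has the same nonzero eigenvalues as $BA|_{\bW}$. This gives the Perron property.

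If $BA_k|_{\bW}\to T$, then $BA_kB\to TB$. Thus $TB\in\hS$, and $\rank TB=\rank T$. Conversely, let $C\in\hS$ be nonzero. Applying Lemma~\ref{l.1} twice, we find $X,Y\in\cS$ with $BXCYB\ne0$. Then $BXCY|_{\bW}$ is a nonzero element of $\cS_B$ of rank at most $\rank C$. \eop

\begin{prop}\label{p.2}
Let $r=\rank_+\hS$. There are a projection $E\in\hS$ of rank $r$, an inner product on $\bW=\im E$, and a compact irreducible group $G\subset O(\bW)$ such that
\begin{equation}\label{eq.G}
\cS_E\ =\ \{\,tU:\ t\ge0,\ U\in G\,\}.
\end{equation}
Both the index and the algebraic index of $\cS$ are equal to $r$. If $\cS$ is Perron, then $G$ is unisingular.
\end{prop}
{\tt Proof.} Take any $B\in\hS$ of rank $r$, with image $\bW$. By Lemma~\ref{l.3}, all nonzero elements of $\hS_B$ are invertible. So they are positive multiples of elements of the closed semigroup $G_B=\{U\in\hS_B:\ |\det U|=1\}$. This semigroup is bounded: otherwise a limit point of the operators $U/\|U\|$ with $\|U\|\to\infty$ would be a nonzero singular element of $\hS_B$.

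Let $U\in G_B$. Choose a convergent sequence $U^{k_j}$ with $k_{j+1}-k_j\to\infty$. Its limit is invertible, hence
\begin{equation}\label{eq.inv}
U^{\,k_{j+1}-k_j-1}\ \to\ U^{-1}.
\end{equation}
Thus $G_B$ is a compact group, and it preserves an inner product. It is irreducible by Lemma~\ref{l.3}.

Choose $A\in\hS$ so that $U=BA|_{\bW}\in G_B$. We have $(BA)^{k+1}=U^kBA$, so~(\ref{eq.inv}) shows that $E=U^{-1}BA$ belongs to $\hS$. This is a projection onto $\bW$. The semigroup $\cS_E$ is closed, because each $T\in\hS_E$ satisfies $TE\in\hS$ and $T=E(TE)|_{\bW}$. Applying the preceding argument to $B=E$, we obtain~(\ref{eq.G}) with $G=G_E$. If $\cS$ is Perron, then so is $G\subset\cS_E$, which means that $G$ is unisingular.

By Lemma~\ref{l.2}, the index of a nonzero $A\in\cS$ is at least $\tau(A)\ge r$. The zero matrix has index $d\ge r$. On the other hand, $E$ is a limit of matrices $tA$ with $t>0$, $A\in\cS$. A matrix close enough to $E$ has exactly $r$ eigenvalues of modulus greater than $1/2$, so its algebraic index is at most $r$. Hence both indices of $\cS$ are equal to $r$. \eop

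\noindent{\tt Proof of Proposition~\ref{p.1}.} Suppose the index is one. By Proposition~\ref{p.2}, $\hS$ contains a rank-one operator $R\bx=f(\bx)\bv$. For $A\in\cS$, the number $f(A\bv)$ is an eigenvalue of $RA$, and all other eigenvalues are zero. The Perron property gives $f(A\bv)\ge0$. So the closed convex cone
\begin{equation}\label{eq.K}
\bK\ =\ \{\,\bx:\ f(A\bx)\ge0\ \mbox{ for all } A\in\cS\,\}
\end{equation}
contains $\bv$, and it is clearly preserved by $\cS$. The invariant subspace $\bK\cap(-\bK)$ does not contain $\bv$ by Lemma~\ref{l.1}, hence it is zero. The invariant subspace $\bK-\bK$ contains $\bv$, hence it is the whole space. Thus $\bK$ is an invariant cone.

Conversely, let $\bK$ be an invariant cone. It spans $\re^d$, so there is a nonzero $\bx\in E\bK\subset\bK\cap\bW$. By~(\ref{eq.G}), the orbit $G\bx$ lies in $\bK\setminus\{0\}$. Some linear functional is strictly positive on $\bK\setminus\{0\}$, so the average of this orbit with respect to the Haar measure is a nonzero vector fixed by $G$. Since $G$ is irreducible, $r=1$. \eop

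\subsect{4.2. Proof of necessity in Theorem~\ref{t.2}}

In an irreducible Perron semigroup without a cone, two matrices cannot differ by a matrix of very small rank.

\begin{prop}\label{p.3}
Let $\cS$ be an irreducible Perron semigroup of index $r\ge2$. Then $r\ne2,4$, and for all distinct $A,B\in\hS\cup\{tI:\ t\ge0\}$ we have $\rank(A-B)\ge2$. If $r$ is a power of two, then $\rank(A-B)\ge3$.
\end{prop}
{\tt Proof.} Take $E,\bW,G$ from Proposition~\ref{p.2}. Theorem~\ref{t.4}\,c) gives $r\ne2,4$; in particular, $r\ge3$. Suppose that $q=\rank(A-B)\le2$. By Lemma~\ref{l.1}, there are $X,Y\in\cS$ with $EX(A-B)YE\ne0$. Both $XAY$ and $XBY$ lie in $\hS$, hence
$$
EX(A-B)Y|_{\bW}\ =\ t_1U_1-t_2U_2,\qquad t_1,t_2\ge0,\quad U_1,U_2\in G.
$$
This operator is nonzero and has rank at most $q<r$. So it annihilates a nonzero vector. Comparing the norms of the two terms on this vector, we get $t_1=t_2>0$. Therefore $U=U_2^{-1}U_1\in G$ satisfies $1\le\rank(U-I)\le q$. By parts a) and b) of Theorem~\ref{t.4}, we have $q=2$, and $r$ is not a power of two. \eop

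\noindent{\tt Proof of necessity in Theorem~\ref{t.2}.} We already know that $r\ne2,4$. If $r<d$, apply Proposition~\ref{p.3} to the matrices $I$ and $E$. Since $\rank(I-E)=d-r$, we obtain the remaining conditions in~(\ref{eq.adm}). \eop

\subsect{4.3. Proofs of Theorem~\ref{t.1}\,a), Corollary~\ref{c.1} and Theorem~\ref{t.3}}

If $d\in\{1,2,4\}$, then no $r$ with $2\le r\le d$ satisfies~(\ref{eq.adm}). Thus,
\begin{equation}\label{eq.small}
\mbox{irreducible Perron semigroups in dimensions $1,2,4$ have index one.}
\end{equation}

\noindent{\tt Proof of Theorem~\ref{t.1}\,a).} Let $\cS$ have an invariant cone. It is Perron by the Krein--Rutman theorem, and by Proposition~\ref{p.1} it contains a nonzero matrix of index one. For this matrix, $\tau=1$.

Conversely, let $\cS$ be Perron. Suppose first that $\tau(A)\in\{1,2,4\}$. Lemma~\ref{l.2} gives $B\in\hS$ of rank $1$, $2$ or $4$. By Lemma~\ref{l.3} and Proposition~\ref{p.2}, the semigroup $\cS_B$ is irreducible and Perron, and has the same index as $\cS$. This index is one by~(\ref{eq.small}), and Proposition~\ref{p.1} provides a cone.

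It remains to consider $\tau(A)=d-1$ with $d\ge3$. If the largest leading blocks have size $n$, then $n(d-1)\le d$, so $n=1$. By Lemma~\ref{l.2}, $\hS$ contains a projection $B$ of rank $d-1$. Then $\rank(I-B)=1$, and Proposition~\ref{p.3} shows that the index is again one. \eop

\noindent{\tt Proof of Corollary~\ref{c.1}.} In case a), the sizes of the leading blocks sum to four, so the largest size occurs $1$, $2$ or $4$ times. In case b), repeat the proof above with $B=A$. Case c) follows from Propositions~\ref{p.3} and~\ref{p.1}. \eop

\noindent{\tt Proof of Theorem~\ref{t.3}.} Define $\hS$ using the operator norm. It consists of compact operators. The spectrum is continuous in the Hausdorff metric at every compact operator~\cite{N}. Hence the spectral radius of each element of $\hS$ belongs to its spectrum. The proof of Lemma~\ref{l.1} shows that the span of $\cS\bx$ is dense for all $\bx\ne0$.

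The proof of Lemma~\ref{l.2}, with Riesz projections, gives an operator $B\in\hS$ whose image $\bW$ has dimension $\tau(A)\in\{1,2,4\}$. Since $B$ maps every dense subspace onto $\bW$, the semigroup $\cS_B$ is irreducible and Perron, as in Lemma~\ref{l.3}. By~(\ref{eq.small}) and Proposition~\ref{p.2}, some sequence $BA_k|_{\bW}$ with $A_k\in\hS$ converges to a rank-one operator $T$. Then $BA_kB\to TB$ in norm, so $\hS$ contains the rank-one operator $R=TB$.

Define $\bK$ by~(\ref{eq.K}). As before, $\bv\in\bK$. The closed invariant subspace $\bK\cap(-\bK)$ does not contain $\bv$ and is therefore zero. The invariant subspace $\bK-\bK$ is nonzero and is therefore dense. \eop

\sect{5. Orthogonal groups with eigenvalue one}

We now prove Theorem~\ref{t.4}. For an orthogonal operator $U$ on $\bV=\re^r$, we have $\ker(U-I)=\im(U-I)^\perp$. The first lemma is familiar from the theory of reflection groups.

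\begin{lemma}\label{l.4}
Let $U_1,\ldots,U_k\in O(r)$, and let $\bV$ be the direct sum of the subspaces $\im(U_i-I)$. Then $1$ is not an eigenvalue of $U_1\cdots U_k$.
\end{lemma}
{\tt Proof.} If $U_1\cdots U_k\bx=\bx$, then $\sum_i(U_i-I)U_{i+1}\cdots U_k\bx=0$, and so every term of this sum vanishes. Going from $i=k$ down to $i=1$, we get $U_i\bx=\bx$ for all $i$. Hence $\bx$ is orthogonal to all the subspaces $\im(U_i-I)$, and $\bx=0$. \eop

We recall the normal form of a bivector. Each $\omega\in\Lambda^2\bV$ can be written as
\begin{equation}\label{eq.nf}
\omega\ =\ \bu_1\wedge\bv_1+\cdots+\bu_k\wedge\bv_k
\end{equation}
with $2k$ linearly independent vectors. Their span $\bM(\omega)$ depends only on $\omega$: it is the image of the corresponding skew-symmetric matrix. The exterior powers satisfy
$$
\omega^k=k!\,\bu_1\wedge\bv_1\wedge\cdots\wedge\bu_k\wedge\bv_k\ne0,\qquad \omega^{k+1}=0.
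$$
In particular, $\omega^k\wedge\bx_1\wedge\cdots\wedge\bx_j\ne0$ if and only if $\bx_1,\ldots,\bx_j$ are linearly independent modulo $\bM(\omega)$.
\medskip

\noindent{\tt Proof of Theorem~\ref{t.4}.} \textbf{a)} If such an element exists, then the lines $\im(U-I)$, where $U$ runs over its conjugates in $G$, span an invariant subspace, and hence span $\bV$. Choosing $r$ independent lines, we get a contradiction with Lemma~\ref{l.4}.
\smallskip

\textbf{b)} Here $r\ge2$, and for odd $r$ there is nothing to prove. Let $r$ be even. Denote by $\cP$ the family of planes $\im(U-I)$, where $U\in G$ and $\rank(U-I)=2$. It is nonempty and invariant under $G$, so it spans $\bV$. Let $\Omega\subset\Lambda^2\bV$ be the span of the lines $\Lambda^2\bL$, $\bL\in\cP$. Let $\nu\ge1$ be the largest integer such that $\omega^\nu\ne0$ for some $\omega\in\Omega$, and call such elements of $\Omega$ {\em regular}. We shall use that the set where a nonzero polynomial map on $\Omega$ does not vanish is open and dense.
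\smallskip

{\em Step 1. The subspaces $\bM(\omega)$, for regular $\omega$, differ from $\bV$ and have zero intersection.}

Suppose $2\nu=r$. Write a regular $\omega$ as a sum of bivectors of planes from $\cP$ and expand $\omega^\nu$. Some term is nonzero, so $\bV$ is a direct sum of $\nu$ planes from $\cP$. This contradicts Lemma~\ref{l.4}. Hence $2\nu<r$. The intersection of all the subspaces $\bM(\omega)$ with $\omega$ regular is thus a proper subspace invariant under $G$, so it is zero.
\smallskip

{\em Step 2. A partition of $\bV\setminus\{0\}$.}

For nonzero vectors $\bx,\by$, write $\bx\sim\by$ if $\omega^\nu\wedge\bx\wedge\by=0$ for all $\omega\in\Omega$. This relation is reflexive and symmetric. To check transitivity, let $\bx\sim\by$ and $\bx\sim\bz$. By Step~1, we have $\omega^\nu\wedge\bx\ne0$ on a dense subset of $\Omega$. For $\omega$ in that subset, both $\by$ and $\bz$ lie in $\bM(\omega)+\re\bx$, so $\omega^\nu\wedge\by\wedge\bz=0$. By continuity, $\by\sim\bz$.

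An equivalence class, with the origin added, will be called a {\em cell}. The cells are linear subspaces, distinct cells meet only at the origin, and $G$ permutes the cells.

For $\omega,\alpha,\beta\in\Omega$, we have $(\omega+s\alpha+t\beta)^{\nu+1}=0$ for all real $s,t$. The coefficients of $s$ and of $st$ give
\begin{equation}\label{eq.der}
\omega^\nu\wedge\alpha=0,\qquad \omega^{\nu-1}\wedge\alpha\wedge\beta=0.
\end{equation}
By the first identity, every plane of $\cP$ lies in a cell.
\smallskip

{\em Step 3. Some cell has dimension at least three.}

Otherwise every plane of $\cP$ is itself a cell. Choose distinct planes $\bL_1,\ldots,\bL_m\in\cP$ whose bivectors span $\Omega$, and nonzero vectors $\bx_i\in\bL_i$. These vectors are pairwise inequivalent. Hence there is $\omega\in\Omega$ such that
$$
\omega^\nu\wedge\bx_i\ne0\quad\mbox{for all } i,\qquad\quad \omega^\nu\wedge\bx_i\wedge\bx_j\ne0\quad\mbox{for all } i\ne j.
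$$
This $\omega$ is regular. By the first identity in~(\ref{eq.der}), the plane $\bL_i$ contains a nonzero vector $\ba_i\in\bM(\omega)$. As $\bx_i\notin\bM(\omega)$, the vectors $\ba_i,\bx_i$ form a basis of $\bL_i$.

Define a skew-symmetric form $\varphi$ on the $2\nu$-dimensional space $\bM(\omega)$ by
$$
\omega^{\nu-1}\wedge\ba\wedge\bb\ =\ \varphi(\ba,\bb)\,\omega^\nu.
$$
In the basis~(\ref{eq.nf}) we have $\varphi(\bu_i,\bv_j)=\delta_{ij}/\nu$ and $\varphi(\bu_i,\bu_j)=\varphi(\bv_i,\bv_j)=0$, so $\varphi$ is nondegenerate. For $i\ne j$, the second identity in~(\ref{eq.der}) gives
$$
0\ =\ \omega^{\nu-1}\wedge\ba_i\wedge\bx_i\wedge\ba_j\wedge\bx_j\ =\ -\,\varphi(\ba_i,\ba_j)\ \omega^\nu\wedge\bx_i\wedge\bx_j.
$$
Thus $\varphi$ vanishes on the span $\bN$ of $\ba_1,\ldots,\ba_m$. Therefore $k=\dim\bN$ satisfies $1\le k\le\nu$.

Let $\be_1,\ldots,\be_k$ be a basis of $\bN$. Every $\eta\in\Omega$ is a linear combination of the bivectors $\ba_i\wedge\bx_i$, and so $\eta=\be_1\wedge\by_1+\cdots+\be_k\wedge\by_k$ for some vectors $\by_l$. If $\eta^\nu\ne0$, then $k=\nu$ and the $2\nu$ vectors $\be_l,\by_l$ are independent. Hence $\bN\subset\bM(\eta)$ for every regular $\eta$, contrary to Step~1.
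\smallskip

{\em Step 4. The dimension of such a cell divides $r$.}

Let $\bW$ be any cell of dimension at least three, and let $\bL=\im(U-I)\in\cP$, where $U\in G$. The operator $U$ fixes the nonzero subspace $\bW\cap\bL^\perp$ pointwise. So the cells $U\bW$ and $\bW$ coincide, and $(U-I)\bW\subset\bW\cap\bL$. If $\bL\not\subset\bW$, then $\bL$ lies in another cell, and $\bW\cap\bL=\{0\}$. In this case $\bW\subset\ker(U-I)=\bL^\perp$.

Thus every plane of $\cP$ either lies in $\bW$ or is orthogonal to $\bW$. Since $\cP$ spans $\bV$, the cell $\bW$ is spanned by the planes of $\cP$ that it contains. It follows that distinct cells of dimension at least three are orthogonal. Let $\bW_1,\ldots,\bW_l$ be the distinct images of $\bW$ under $G$. By irreducibility,
$$
\bV=\bW_1\oplus\cdots\oplus\bW_l,\qquad r=l\cdot\dim\bW.
$$

{\em Step 5. This dimension is odd.}

A plane of $\cP$ cannot be orthogonal to all $\bW_j$, so it lies in one of them. Hence a regular $\omega$ is a sum of bivectors $\omega_j\in\Lambda^2\bW_j$, and $\bM(\omega)=\bigoplus_j\bM(\omega_j)$. By Step~1, there is $j$ with $\bM(\omega_j)\ne\bW_j$. Since $\bW_j$ is a cell, any two of its vectors are dependent modulo $\bM(\omega)\cap\bW_j=\bM(\omega_j)$. Therefore $\dim\bW_j=\dim\bM(\omega_j)+1$, which is odd. So $\dim\bW\ge3$ is an odd divisor of $r$.
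\smallskip

\textbf{c)} Let $r\in\{2,4\}$, and let $U\in G$ have determinant $1$. The rank of $U-I$ is even and less than $r$. It is not two by b), so $U=I$. Hence $G$ has at most two elements and has an invariant line, which is impossible. \eop

\sect{6. Perron semigroups of a given dimension and index}

We first build a semigroup from a unisingular group and a list of its subgroups. Then we choose the groups so as to obtain all pairs~(\ref{eq.adm}).

\subsect{6.1. From a group to a semigroup}

The construction is of Rees matrix type~\cite{CP}; compare also the semigroups of singular matrices in~\cite[Section~7.1]{Pr}. Let $G$ be a finite irreducible unisingular group of rational matrices acting on $\bV=\re^r$, $r\ge2$. For a subgroup $H$, let $\bV_H$ be the sum of the subspaces $\im(U-I)$, $U\in H$, and put $c(H)=\dim\bV_H$. This number is the codimension of the space of vectors fixed by $H$.

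Take subgroups $H_1,\ldots,H_n$ of $G$, where $n\ge0$ and repetitions are allowed. Consider the space
$$
\bV\oplus\bV_{H_1}\oplus\cdots\oplus\bV_{H_n}\qquad\mbox{of dimension}\qquad d=r+c(H_1)+\cdots+c(H_n),
$$
and write its elements as $\bz=(\bx,\by_1,\ldots,\by_n)$. For $h=(U_1,\ldots,U_n)\in H_1\times\cdots\times H_n$ and $1\le k\le n$, define linear maps from $\bV$ and to $\bV$ by
$$
P_h\bx=\bigl(\bx,\ (U_1-I)\bx,\ \ldots,\ (U_n-I)\bx\bigr),\qquad Q_0\bz=\bx,\qquad Q_k\bz=\bx+\by_k.
$$
Put
\begin{equation}\label{eq.S}
\cS\ =\ \bigl\{\,P_hUQ_k\,:\quad h\in H_1\times\cdots\times H_n,\quad U\in G,\quad 0\le k\le n\,\bigr\}.
\end{equation}
For $0\le m\le n$, let $F_m$ be the projection that replaces $\by_{m+1},\ldots,\by_n$ by zeros.

\begin{prop}\label{p.4}
The set~(\ref{eq.S}) is a finite irreducible Perron semigroup of index $r$. For every $m$, the set $\cS\cup\{F_m\}$ is a finite irreducible Perron semigroup without an invariant cone. In a suitable basis it consists of integer matrices.
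\end{prop}
{\tt Proof.} We have $Q_0P_h=I$ and $Q_kP_h=U_k$ for $k\ge1$. So all the products $Q_kP_h$ belong to $G$, and $\cS$ is a semigroup. The operator $P_hUQ_k$ maps the whole space into the $r$-dimensional subspace $\im P_h$, on which it is similar to $UQ_kP_h\in G$. Hence it has $r$ semisimple eigenvalues of modulus one, including $1$, and its other eigenvalues are zero. Thus $\cS$ is Perron and has index $r$.

Let an invariant subspace contain $\bz\ne0$. Then $Q_k\bz\ne0$ for some $k$, and the vectors $UQ_k\bz$, $U\in G$, span $\bV$. So this subspace contains $\im P_h$ for all $h$. Taking $h=(I,\ldots,I)$, we get the summand $\bV$. Varying the $k$th entry of $h$, we then get the summand $\bV_{H_k}$. Hence $\cS$ is irreducible. By Proposition~\ref{p.1}, it has no invariant cone.

Next, $F_mP_h=P_{h'}$ with $h'=(U_1,\ldots,U_m,I,\ldots,I)$, and $Q_kF_m$ is equal to $Q_k$ for $k\le m$ and to $Q_0$ for $k>m$. So $\cS\cup\{F_m\}$ is a Perron semigroup. It contains $\cS$, hence it is irreducible and has no invariant cone.

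Finally, the subspaces $\bV_{H_k}$ have rational bases, in which all our matrices are rational. The sum of ${\mathbb Z}^d$ and its finitely many images under the semigroup is an invariant lattice. In a basis of this lattice the matrices are integer. \eop

\subsect{6.2. The choice of the group}

\noindent\textbf{1. Odd dimensions.} For odd $p\ge3$, let $\Gamma_p$ be the group of signed permutation $p\times p$ matrices with determinant $1$. It lies in $SO(p)$ and so is unisingular. Its diagonal subgroup acts on the coordinate axes by distinct characters, and the cyclic shift permutes the axes transitively. Hence $\Gamma_p$ is irreducible. The even sign changes of the first two coordinates form a subgroup with $c=2$, and those of the first three coordinates form a subgroup with $c=3$.
\smallskip

\noindent\textbf{2. Dimension eight.} Let $\Gamma_8$ be the group $AGL_2(3)$ of invertible affine maps of the plane ${\mathbb F}_3^2$, acting on the real functions on this plane with zero sum. This group is taken from Cullinan and Zalesski~\cite{CZ}, where it appears as a unisingular group over ${\mathbb F}_2$. The action on the nine points is doubly transitive, so $\Gamma_8$ is irreducible.

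No element $g$ is a cycle of length nine. Indeed, $AGL_2(3)$ embeds in $GL_3({\mathbb F}_3)$, where $g^9=I$ implies $(g-I)^9=0$, hence $(g-I)^3=0$ and $g^3=I$. So every element has at least two cycles and fixes a nonzero function with zero sum. Thus $\Gamma_8$ is unisingular.

A subgroup with $j$ orbits on ${\mathbb F}_3^2$ has $c=9-j$. The subgroups generated by $(a,b)\mapsto(a,-b)$, by $(a,b)\mapsto(-a,-b)$, and by both of these maps have $6$, $5$ and $4$ orbits. This gives $c=3,4,5$.
\smallskip

\noindent\textbf{3. Multiples.} Let $r=pl$, where $p\ge3$ is odd or $p=8$. As in~\cite[Section~7.2]{Pr} and~\cite{Z25}, we form the wreath product $G=\Gamma_p\wr S_l$. It permutes the $l$ summands of $\re^r=\re^p\oplus\cdots\oplus\re^p$ and acts on them by independent elements of $\Gamma_p$. The summands are pairwise non-isomorphic irreducible modules for $\Gamma_p^{\,l}$ and are permuted transitively, so $G$ is irreducible.

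Let $U\in G$, and let the first summand belong to a cycle of length $j$. Then $U^j$ acts on that summand by an element of $\Gamma_p$ and fixes some $\bv\ne0$ in it. The vector $\bv+U\bv+\cdots+U^{j-1}\bv$ is nonzero and is fixed by $U$. Thus $G$ is unisingular. A subgroup of $\Gamma_p$, acting in the first summand only, keeps its value of $c$. All these groups are rational in the obvious bases.
\medskip

\noindent{\tt Proof of sufficiency in Theorem~\ref{t.2}.} Let $(d,r)$ satisfy~(\ref{eq.adm}). If $r$ has an odd divisor $p\ge3$, take $G=\Gamma_p\wr S_{r/p}$. The number $d-r\ne1$ is a sum, possibly empty, of twos and threes. Otherwise $r$ is a power of two and $r\ge8$, and we take $G=\Gamma_8\wr S_{r/8}$. Now $d-r\ne1,2$, so $d-r$ is a sum, possibly empty, of threes, fours and fives. In both cases $d-r=\sum_kc(H_k)$ for some subgroups $H_k\subset G$, and Proposition~\ref{p.4} applies. \eop

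\noindent{\tt Proof of Theorem~\ref{t.1}\,b).} If $s\notin\{1,2,4,d-1\}$, then $s-3$ and $d-s$ are nonnegative integers different from one. Take $G=\Gamma_3$ and choose its subgroups so that
$$
c(H_1)+\cdots+c(H_m)=s-3,\qquad c(H_{m+1})+\cdots+c(H_n)=d-s.
$$
The projection $F_m$ has rank $s$, and $\cS\cup\{F_m\}$ is the required semigroup. \eop

\begin{remark}{\em
The word ``reduced'' is essential in Theorem~\ref{t.1}: one matrix of index four does not force a cone. Let the invertible quaternionic $2\times2$ matrices $C$ act by $X\mapsto CXC^*$ on the $10$-dimensional space of quaternionic skew-Hermitian matrices. The compact subgroup $Sp(2)$ acts by its adjoint representation, which is irreducible, so there is no invariant cone. The complexified action is the symmetric square of the action on $\co^4$, where $C$ has eigenvalues $\lambda,\bar\lambda,\mu,\bar\mu$ with $|\lambda|\ge|\mu|$. Hence the spectral radius $\lambda\bar\lambda$ is an eigenvalue, and the group is Perron. The matrix $C=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has two Jordan blocks of size two on $\co^4$, so its symmetric square has blocks of sizes $3,3,3,1$. The index of this operator is four, while its reduced index is three.}
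\end{remark}

\sect{7. Discussion and open problems}

Theorem~\ref{t.2} lists the dimensions and indices of all exceptional semigroups, but it does not classify the semigroups themselves. For index three, such a classification is requested in~\cite[Problem~3]{Pr}, and our results give a necessary condition. An element of $O(3)$ with determinant $-1$ and eigenvalue $1$ is a reflection. By Theorem~\ref{t.4}\,a), the group $G$ in~(\ref{eq.G}) therefore lies in $SO(3)$. Being closed and irreducible, it is either $SO(3)$ or the rotation group of the tetrahedron, the cube or the icosahedron.

This condition is not sufficient. On $\re^5=\co\oplus\co\oplus\re$, let $A(z,w,t)=(iz,iw,-t)$, and put
$$
P(x_1,x_2,x_3)=\bigl((1-i)x_1,\ (1+i)x_2,\ x_3\bigr),\qquad Q(z,w,t)=({\rm Re}\,z,\ {\rm Re}\,w,\ t).
$$
For $k=0,1,2,3$, the products $QA^kP$ are the four diagonal matrices of $SO(3)$. As in Proposition~\ref{p.4}, the operators $A^k$ and $A^jPUQA^k$, $U\in SO(3)$, form an irreducible semigroup of index three with group $SO(3)$. It is not Perron, since $1$ is not an eigenvalue of $A$.

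\medskip
\noindent\textbf{Problem 1.} {\em Which irreducible semigroups of index three with $G\subset SO(3)$ are Perron?}
\medskip

Theorem~\ref{t.1} is sharp among conditions on the reduced index of one matrix. The arguments of the leading eigenvalues carry further information. For example, a reflection has reduced index $d$ and nevertheless forces a cone, by Corollary~\ref{c.1}\,c).

\medskip
\noindent\textbf{Problem 2.} {\em Which orthogonal matrices belong to some irreducible Perron semigroup without an invariant cone?}

\end{document}
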